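# The Diophantine problem in simple algebraic groups over number fields, without rank or isotropy hypotheses

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, *definable* means definable by an existentially quantified conjunction of atomic formulas with constants. An *e-interpretation* is an interpretation by such formulas. The Diophantine problem $\mathcal D(M)$ asks whether a finite system of equations with constants has a solution in $M$.

**Previous work.** Extending Myasnikov–Sohrabi [MS], Bunina, Myasnikov and Plotkin [BMP] proved that a commutative ring $R$ is e-interpretable in every Chevalley group $G(R)$ of rank at least 2. Hence $\mathcal D(G(R))$ and $\mathcal D(R)$ are Karp equivalent. The strongest extension I know is Voronetsky's [V], which treats non-split groups of isotropic rank at least 2. These proofs rest on root subgroups. There are also interpretations by arbitrary first-order formulas, in isotropic groups over fields [KRT] and in many higher-rank lattices [AM], but these do not transfer Diophantine problems.

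Over number fields we remove both the rank hypothesis and the isotropy hypothesis. Call a subgroup of $G(K)$ *large* if it contains the image of the $K$-points of the simply connected cover. For split groups this is the definition in [BMP].

**Theorem A.** *Let $K$ be a number field and $G$ any connected absolutely almost simple $K$-group. Then $K$ is e-interpretable in every large subgroup of $G(K)$. In particular, $\mathcal D(G(K))$ and $\mathcal D(K)$ are Karp equivalent.*

The cases beyond [BMP, V] are $K$-rank 1 and, above all, $K$-rank 0. An anisotropic group has no nontrivial unipotent $K$-points. Examples are $SO_3(\mathbb Q)$, the norm-one and unitary groups of division algebras, and anisotropic forms of $E_8$.

Recent preprints prove that $\mathcal D(K)$ is undecidable for $K=\mathbb Q$ [O] and for all totally real $K$ [BB, Theorem A]. They are used only in the following consequence.

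**Corollary.** *If $K$ is totally real, then $\mathcal D(G(K))$ is undecidable for every connected absolutely almost simple $K$-group $G$.*

We also treat rank one Chevalley groups over arithmetic rings.

**Theorem B.** *Let $R$ be a ring of $S$-integers in a number field, with $R^*$ infinite. Then $R$ is e-interpretable in every subgroup of $SL_2(R)$ or $PGL_2(R)$ containing the elementary matrices. Hence $\mathcal D(SL_2(R))$ and $\mathcal D(PGL_2(R))$ are Karp equivalent to $\mathcal D(R)$, which is undecidable by [KP].*

Unlike [BMP, V], these theorems restrict the ring. Below rank 2 some restriction is unavoidable:

- $\mathcal D(SL_2(\mathbb Z))$ is decidable [DG].
- $\mathbb R$ is not e-interpretable in $SO_3(\mathbb R)$. Definable sets there are compact, and a field that is a compact Hausdorff ring is finite.

**Plan.** We define a projective line inside a maximal torus and recover $K$ from it (§2). Section 3 reduces to type $A$, and §4 handles the isogeny class. Inner forms are treated by projective geometry (§5). Outer forms are treated using the noncommutative Hirota equation (§6).

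We freely use Zariski density of rational points in connected linear groups, and weak approximation for simply connected groups, for $GL_1(A)$ and for $U(A,\tau)$. In a linear group the centralizer of any subset is definable, by Noetherianity.

## 2. From a projective line to the field

For a non-square $d\in K$, define functions $\mathbb P^1(K)\to K$ by
$$\xi(x)=\frac{x}{x^2-d},\qquad \eta(x)=\frac1{x^2-d}.$$

**Lemma 1.** *Suppose that in some structure on $\mathbb P^1(K)$ every relation*
$$f(\xi(x_1),\eta(x_1),\dots,\xi(x_k),\eta(x_k))=0,$$
*with $f$ an integer polynomial, is definable. Then the subset $K$ and its addition and multiplication are definable.*

The proof adapts R. M. Robinson's device of approximating an irrational square root, and Poonen's use of traces of norm-one quaternions [P].

*Proof.* Since $c=\xi(c)/\eta(c)$ for $c\in K$, constants let us use coefficients in $K$. For $x=(X:Y)$, dividing $Y^2,XY,X^2$ by $X^2-dY^2$ gives $\eta,\xi,1+d\eta$. By squaring multihomogeneous equations, we see that $W(K)$ is definable for every closed $K$-subvariety $W\subset(\mathbb P^1)^k$. It remains to define $K$.

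Let $q=X_1^2+q'(X_2,X_3,X_4)$ be the norm form of a quaternion division algebra with ramification set $S$. On the quadric $V:q=X_0^2$, every $K$-point has $X_0\ne0$. Let $\Sigma\subset K$ be the set of values of $X_1/X_0$ on $V(K)$.

Consider the closed subvariety of $V\times(\mathbb P^1)^{10}$ on which the coordinate indexed by $i<j$ equals $(X_j:X_i)$ unless $X_i=X_j=0$. Every point of $V(K)$ lifts to a $K$-point of it. Its projection to $(\mathbb P^1)^{10}$ is proper and injective on geometric points. So the image is closed, and the $K$-points of the image lift to $K$-points. Thus $\Sigma$ is definable.

Fix $s_0\in\Sigma\setminus\{0,\pm1\}$. By Hasse–Minkowski, $\Sigma$ contains all elements of $K$ sufficiently close to $s_0$ at $S$. Choose a non-square $e\in K$ close to $s_0^2$ at $S$. For $r\in\Sigma$, the number $r^2-e$ is nonzero but can be arbitrarily small at $S$. Therefore
$$K=\{x\in\mathbb P^1(K):\exists r,s\in\Sigma\quad (r^2-e)x=s-s_0\}.\qquad\blacksquare$$

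## 3. Reduction to type A

Let $H$ be the adjoint group of $G$. A large subgroup of $G(K)$ e-interprets its quotient by its centre, which is a large subgroup $\Gamma$ of $H(K)$.

**Lemma 2.** *If $H$ is not of type $A$, then $\Gamma$ e-interprets a large subgroup of an adjoint $K$-group of type $A_1$.*

We use three facts.

1. For semisimple $M$ with fundamental group $F_M$, the set $H^1(K,M)$ is the fibre product of $H^2(K,F_M)$ and $\prod_{v\mid\infty}H^1(K_v,M)$ over $\prod_{v\mid\infty}H^2(K_v,F_M)$ [B, Theorem 5.11].
2. If $T$ is a fundamental torus (a maximal torus without real roots) of a connected reductive real group $M$, then $H^1(\mathbb R,T)\to H^1(\mathbb R,M)$ is onto [Ko, Lemma 10.2].
3. For a finite Galois module $C$, the map $H^i(K,C)\to\prod_{v\mid\infty}H^i(K_v,C)$ is onto for $i=2$ and injective for $i=3$ [Mi, I.4.10 and I.4.16].

*Proof.* Write $H$ as the twist of a quasi-split group $H^*$ by $\alpha\in H^1(K,H^*)$. Let $\theta$ be the highest root for a Borel pair defined over $K$. Let $M$ be the connected centralizer of $\theta^\vee(-1)$. Its roots are $\pm\theta$ and the roots orthogonal to $\theta$. Outside type $A$, the root $\theta$ is orthogonal to all simple roots but one. So $M=M_1M_2$ is semisimple of maximal rank, where $M_1$ has roots $\pm\theta$.

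At a real place, take a fundamental torus $T$ of $M$. The torus $T\cap M_1$ is compact, and every root outside $M$ is nontrivial on it. Such a root is not real, so $T$ is fundamental in $H^*$. By (2), $\alpha_v$ lifts to some $\beta_v\in H^1(K_v,M)$.

Since $M$ has maximal rank, $F_M\to F_{H^*}$ is onto. By (3), applied to its kernel, the image of $\alpha$ in $H^2(K,F_{H^*})$ has a lift to $H^2(K,F_M)$ compatible with all $\beta_v$. By (1), applied to $M$ and then to $H^*$, the class $\alpha$ comes from $H^1(K,M)$. Hence $H$ contains a twisted form $M_1'M_2'$ of $M$.

Let $T_2$ be a maximal $K$-torus of $M_2'$. Then $\Gamma\cap T_2(K)$ is Zariski dense in $T_2$, so its centralizer in $\Gamma$ is $\Gamma\cap(M_1'T_2)(K)$. This definable group contains the image of the $K$-points of the simply connected cover of $M_1'$. Its quotient by its centre is therefore a large subgroup of $(M_1')_{\rm ad}(K)$. ∎

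## 4. Changing the isogeny class

From now on $H$ has type $A_{n-1}$. There is a central simple algebra $A$ of degree $n$ over a field $E$ such that $H$ is the adjoint group of one of the following groups $\mathbf U$.

- **Inner case:** $E=K$ and $\mathbf U=GL_1(A)$.
- **Outer case:** $n\ge3$, $E/K$ is quadratic, and $\mathbf U=U(A,\tau)$, where the involution $\tau$ induces the conjugation $\mu\mapsto\bar\mu$ of $E/K$.

Write $\det$ for the reduced norm and put $\mathbf S=\ker(\det|_{\mathbf U})$. An element is *regular* if it has $n$ distinct eigenvalues. Let $N\subset\bar U\subset H(K)$ be the images of $\mathbf S(K)$ and $\mathbf U(K)$. Then $N\subset\Gamma$, and $N$ is normal in $H(K)$. Elements of $H(K)$ are represented, up to scalars, by elements of $A^*$, which are similitudes in the outer case. In the inner case $\bar U=H(K)$.

Call a subset of $\bar U^m$ *robust* if one formula, with constants in $\bar U$, defines it both in $\bar U$ and in $H(K)$. Products, intersections and projections of robust sets are robust.

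**Proposition 3.** *There is an injection $\iota:H(K)\to\Gamma^k$ that carries robust sets to sets definable in $\Gamma$.*

We use a theorem of Demarche and Wei [DW, Theorem 1], which extends one of Pollio and Rapinchuk. If the splitting fields of étale $E$-algebras $L,L'$ intersect in $E$, then for $e\in E^*$ the equation $N_{L/E}(x)N_{L'/E}(x')=e$ satisfies the Hasse principle.

*Proof.* Let $S_0$ consist of the infinite places and the places where $H$ is not quasi-split.

**Step 1. There is a definable set $\Omega\subset\Gamma$ of elements of infinite order, containing images of elements of $\mathbf S(K)$ arbitrarily close to $1$ at $S_0$.**

Take a maximal $K$-torus $\tilde T\subset\mathbf S$, with image $T\subset H$. Since $\tilde T$ is unirational, the closure of $\tilde T(K)$ in $\prod_{v\in S_0}\tilde T(K_v)$ is open. It contains an open subgroup $B$ that is a product of connected Lie groups and pro-$p$ groups. Thus $B$ is $\ell$-divisible for all large primes $\ell$.

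Take $c\in\tilde T(K)\cap B$ of infinite order. Some character of $T$ takes at $c$ a value that is not a root of unity. So, for a large prime $\ell$, the image of $c$ is not an $\ell$-th power in $T(K)$ modulo torsion. The set $\Omega=\{cs^\ell:s\in\Gamma\cap T(K)\}$ has the required properties.

**Step 2. A test for simultaneous conjugacy.**

Fix $\mathbf g=(g_1,\dots,g_k)\in N^k$ such that the $\operatorname{Ad}g_j$ span $\operatorname{End}(\operatorname{Lie}H)$. This tuple has trivial centralizer. If $y$ has infinite order, the elements $y_j=g_jyg_j^{-1}$ generate a Zariski dense subgroup, as one sees on Lie algebras.

Let $V=\operatorname{Sym}^n\otimes\det^{-1}$. This is a faithful irreducible representation of $H_{\bar K}=PGL_n$, and it is not self-dual when $n\ge3$.

For tuples $\mathbf x,\mathbf m$ in $\Gamma$, let $\mathrm{Test}(\mathbf x,\mathbf m)$ assert that there are $y\in\Omega$ and $z,z',y_1',\dots,y_k'\in\Gamma$ such that
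$$w_u:=z\,u(y_j,\ x_iy_jx_i^{-1})\quad\text{is conjugate in $\Gamma$ to}\quad z'\,u(y_j',\ m_iy_j'm_i^{-1})$$
for every word $u$ of length at most $2(\dim V)^2$ in the indicated families. We claim that this implies that $\mathbf x$ and $\mathbf m$ are conjugate under $H(\bar K)$.

The pairs formed by the two values of $u$ span a subalgebra of $\operatorname{End}(V)^2$, on which $\operatorname{tr}(zb)=\operatorname{tr}(z'b')$. Its first projection is onto, by Burnside's theorem. The elements $b$ paired with $b'=0$ form an ideal killed by a nonzero functional, so this ideal is zero. By dimension, the subalgebra is the graph of an automorphism of $\operatorname{End}(V)$.

This automorphism is conjugation by some $h\in GL(V)$. By density $h$ normalizes $H$. The induced automorphism of $H$ preserves $V$, so it is inner. It sends $y_j$ to $y_j'$ and $x_iy_jx_i^{-1}$ to $m_iy_j'm_i^{-1}$. Since the $y'_j$ have trivial centralizer, it sends $x_i$ to $m_i$.

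**Step 3. If $\mathbf x$ is a tuple in $N$ and $\mathbf x'=g\mathbf xg^{-1}$ with $g\in\mathbf U(K)$, then**
$$\mathrm{Conj}(\mathbf x,\mathbf x'):\qquad\exists\mathbf m\ \bigl(\mathrm{Test}(\mathbf x,\mathbf m)\wedge\mathrm{Test}(\mathbf x',\mathbf m)\bigr)$$
**holds.**

We work with lifts to $\mathbf S(K)$. Put $\phi(x)=x$ in the inner case and $\phi(x)=x\tau(x)^{-1}$ in the outer case. For regular $w\in\mathbf U(K)$, the map $\phi$ sends $E[w]^*$ onto the centralizer of $w$ in $\mathbf U(K)$, by Hilbert 90. Also $\det\phi(x)=\phi(N_{E[w]/E}x)$. Consequently:

$(*)$ If $h\in\mathbf U(K)$ and $\det h=\phi(e')$, with $e'$ a norm from $E[w]$, then $w$ and $hwh^{-1}$ are conjugate under $\mathbf S(K)$.

Choose a regular $g'\in g\mathbf S(K)$. Then $\det g=\phi(e)$ for a norm $e$ from $E[g']$. Choose $y,z$ for $\mathbf x$ so that all $w_u$ are regular, and put $L=\bigotimes_uE[w_u]$. Take a finite set $S\supset S_0$ such that $e$ is a local norm from $L$ outside $S$. Enlarge $S$ so that the places of $E$ above $S\setminus S_0$ realize every Frobenius class of the splitting field of $L$.

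Next choose $y,z$ for $\mathbf x'$ so that the resulting elements $w_u'$ satisfy two conditions.

- For $v\in S_0$, we have $E[w_u']\otimes_K K_v\cong E[g']\otimes_K K_v$. This holds if $y$ is close to $1$ and $z$ is close to a regular element of $\mathbf S(K)\cap E[g']$. Fix such a $y$ by Step 1.
- At every place of $E$ above $S\setminus S_0$, the algebra $E[w_u']$ splits completely. At such a place $\mathbf S(K_v)$ is quasi-split, so it contains a diagonal matrix $\delta$ whose entries have strictly decreasing absolute values. Take $z$ near $\delta^jr$, with $r\in\mathbf S(K_v)$ generic and $j$ large. Each $w'_u$ is then near $\delta^j$ times a fixed matrix with nonzero leading principal minors. The Newton polygon of its characteristic polynomial has $n$ distinct slopes.

Weak approximation provides $z$. Put $L'=\bigotimes_uE[w_u']$. Then $e$ is a local norm from $L'$ above $S$. The splitting fields of $L$ and $L'$ intersect in $E$, by the choice of Frobenius classes. By [DW], $e=e_1e_2$, with $e_1$ a norm from $L$ and $e_2$ a norm from $L'$.

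In particular, $e_1$ is a norm from every $E[w_u]$ and $e_2$ from every $E[w'_u]$. Take $h\in\mathbf U(K)$ with $\det h=\phi(e_1)$, so that $\det(hg^{-1})=\phi(e_2^{-1})$. By $(*)$, the tuple $\mathbf m=h\mathbf xh^{-1}$ passes both tests.

**Step 4.** Put $\iota(h)=h\mathbf gh^{-1}$. The formula $\mathrm{Conj}(\mathbf g,\cdot)$ defines a set between $\iota(\bar U)$ and $\iota(H(K))$, since a conjugator is unique and hence rational. The formula
$$\mathrm{Conj}\bigl((\mathbf g,\iota(h_2)),(\iota(h_1),\iota(h_3))\bigr)$$
implies $h_3=h_1h_2$, and is equivalent to it on $\bar U$. So each formula with constants in $\bar U$ has a translation to $\Gamma$ whose solution set lies between the images of its solution sets in $\bar U$ and in $H(K)$. For a robust set these coincide. ∎

It now suffices to find a robust copy of $\mathbb P^1(K)$ whose robust relations satisfy the hypothesis of Lemma 1.

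## 5. Inner forms

Here $H(K)=A^*/K^*$, and robust means definable in this group.

**Lemma 4.** *If $a\in A^*$ is regular, the image of $(K+Ka)\cap A^*$ in $H(K)$ is definable.*

*Proof.* The group $K[a]^*/K^*$ is its own centralizer, so it is definable. This settles $n=2$.

Let $n\ge3$. For $g\in A^*$ with $D=ag-ga$ invertible, impose on $P\in K[a]^*$ the equation
$$PgD^{-1}\text{ commutes with }gPD^{-1}\text{ in }H.$$
It holds for $P\in K+Ka$, because the two elements then differ by a scalar. By Noetherianity and density, finitely many of these equations imply the equation for all $g\in GL_n(\bar K)$ with $D$ invertible. Suppose that $P$ satisfies them.

Diagonalize $a$ and $P$, and let $s=\sum E_{i,i+1}$, with indices modulo $n$. The commutator of the two matrices is a scalar $n$-th root of unity, so it is independent of $g$. At $g=s$ both matrices are diagonal. Hence the commutator is always $1$.

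Take $g=s+E_{13}$. The matrices $Pgs^{-1}$, $gPs^{-1}$ and $Ds^{-1}$ are diagonal except for the blocks
$$\begin{pmatrix}P_1&P_1\\0&P_2\end{pmatrix},\qquad\begin{pmatrix}P_2&P_3\\0&P_3\end{pmatrix},\qquad\begin{pmatrix}a_1-a_2&a_1-a_3\\0&a_2-a_3\end{pmatrix}.$$
These blocks are linearly dependent. Otherwise, dividing by the third would give a commuting basis of the upper triangular algebra.

The functional $M_{11}+M_{22}-M_{12}$ takes the values $P_2,P_2,0$ on the blocks. So the difference of the first two is a multiple of the third, and
$$\frac{P_1-P_2}{a_1-a_2}=\frac{P_2-P_3}{a_2-a_3}.$$
Shifting the indices gives $P\in K+Ka$. ∎

We next show that any finite set of lines in $\mathbb P^2(K)$, with the collinearity relation on their points, is definable in $H(K)$. Choose coordinates so that $(0:0:1)$ is on none of the lines. Choose $a\in A$ and a finite place $v$ such that $K_v[a]$ is a field of degree $n$. Choose $b\in A$ not commuting with $a$. For $\varepsilon\in K^*$, embed $K^3$ in $A$ by
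$$(X,Y,Z)\mapsto X+Ya+Z\varepsilon b.$$

At $\varepsilon=0$, each line maps isomorphically onto $\mathbb P(K_v+K_va)$, whose points are invertible and commute. By compactness, for $\varepsilon$ small at $v$:

- all points on the lines are invertible;
- each line has the form $\mathbb P((K+Ka')u)$ with $a'$ regular, so it is definable by Lemma 4;
- for $x,y,z$ on the lines, the commutator of $xz^{-1}$ and $yz^{-1}$ is too close to $1$ to be a nontrivial root of unity.

Thus $xz^{-1}$ and $yz^{-1}$ commute in $H$ if and only if they commute in $A$. They do so if $x,y,z$ are collinear. Conversely, suppose that they commute and that $x,y,z$ are independent. Then $z^{-1},az^{-1},bz^{-1}$ commute, so $a$ and $b$ commute, a contradiction. Hence collinearity is definable.

We finish as in von Staudt's construction. Projective maps between lines are composites of perspectivities. In suitable coordinates, collinearity on three concurrent lines is the closure of $x+y=z$ in $(\mathbb P^1)^3$. On three non-concurrent lines it is the closure of $xy=z$.

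So finitely many lines suffice to define the sum and product of finite arguments, squaring on all of $\mathbb P^1(K)$, and any finite set of Möbius maps. The finite-valued functions
$$\eta(x)\quad\text{and}\quad 1+2\xi(x)+(1+d)\eta(x)=(1-d)\,\eta\Bigl(\frac{x+d}{x+1}\Bigr)$$
are composites of squaring and Möbius maps. Lemma 1 applies, and the inner case is proved.

## 6. Outer forms

Fix a finite place $v\nmid2n$, inert in $E$, at which $(A,\tau)$ becomes $M_n(E_v)$ with conjugate transpose. Write $|\cdot|$ for its absolute value. Let $\mathcal U$ be the group of integral unitary matrices. Let $\mathcal K\lhd\mathcal U$ consist of those that are scalar modulo the maximal ideal. Fix also a finite place $v'$, split in $E$, with $\mathbf U(K_{v'})=GL_n(K_{v'})$.

A matrix is *rational* if it lies in $\mathbf U(K)$. We write $\equiv$ for equality up to a scalar.

For $x\in\mathcal K$ and $\mu\in E_v$ with $0<|\mu|\ne1$, put
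$$m_\mu(x)=(x-\mu)(1-\bar\mu x)^{-1}\in\mathcal K.$$
For $\omega\bar\omega=1$ we have
$$m_{1/\bar\mu}(x)=\tfrac{\mu}{\bar\mu}\,m_\mu(x)^{-1},\qquad m_{1/\mu}(x^{-1})\equiv m_\mu(x)\equiv m_{\omega\mu}(\omega x).\tag{1}$$
If $x$ has three distinct eigenvalues, the class of $m_\mu(x)$ determines $\mu$, because three values determine a Möbius map.

Let $Z$ be the Zariski closed set of invertible matrices $x$ that have the same characteristic polynomial as $\zeta x$ for some $n$-th root of unity $\zeta\ne1$. If $x\notin Z$, then commuting with $x$ in $H$ implies commuting with it as matrices. Elements of $Z$ have trace zero, so $Z\cap\mathcal K=\emptyset$.

Let $Z_D$ be the set of diagonal matrices in $Z$. Modulo scalars it is a finite union of cosets of subtori of dimension at most $n/2-1$. So the product $Z_DZ_D$ is a proper closed subset of the diagonal torus.

### 6.1. An identity and a trace test

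Consider the group formula
$$\mathcal R_b(P,Q,R):\quad\exists y\ \bigl(y\text{ commutes with }QP^{-1}\text{ and }b^{-1}y\text{ commutes with }QR^{-1}\bigr).$$
Part (a) of the next lemma is a form of the three-dimensional consistency of the noncommutative Hirota equation, due to Bobenko and Suris [BS].

**Lemma 5.** *(a) Let $a,b\in\mathcal K$ and $\mu_3=\mu_1\mu_2$, with $0<|\mu_i|\neq1$. Put $P=m_{\mu_1}(a)$, $Q=m_{\mu_2}(b)$ and $R=m_{\mu_3}(ab)$. Then*
$$m_{\bar\mu_1\mu_2}(QP^{-1})\equiv b\,m_{\bar\mu_1}(QR^{-1}).$$
*So $\mathcal R_b(P,Q,R)$ holds. The witness is rational if $a,b$ are rational and $\mu_i\in E$.*

*(b) Let $P$ commute with $a$. Let $Q\equiv(b-\mu_2)(b-\nu_2)^{-1}$ with $\mu_2\ne\nu_2$, and let $R^{-1}=r(ab)$ for a rational function $r$. If $\mathcal R_b(P,Q,R)$ holds and $QP^{-1},QR^{-1}\notin Z$, then*
$$\Phi:=\operatorname{tr}\bigl(P(b-\mu_2)^{-1}P\,(r(ab)-r(ba))\bigr)=0.$$

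*Proof.* (a) Put
$$(t_1,t_2,t_3)=(1,\ \mu_1\bar\mu_1,\ \mu_3\bar\mu_3),\qquad(x_1,x_2,x_3)=(\bar\mu_1a,\ 1,\ (\bar\mu_2b)^{-1}),$$
and $p_{ij}=(t_ix_i-t_jx_j)(x_i-x_j)^{-1}$. Then $p_{12}=-\bar\mu_1P$, $p_{13}=-\bar\mu_3R$ and $q:=p_{23}=-t_2\bar\mu_2Q$. Expanding gives
$$(p_{12}-q)(x_1-x_2)=(1-q)x_1+(q-t_2)x_2,$$
$$x_2^{-1}(t_3p_{12}-q)(x_1-x_2)=-x_2^{-1}(q-t_3)x_1+x_2^{-1}qx_2-t_2t_3.$$
Both right sides are symmetric in the indices $2,3$, because $(q-t_2)x_2=(q-t_3)x_3$ and $q$ commutes with $x_2x_3^{-1}$. Dividing, we get
$$x_2^{-1}(t_3p_{12}-q)(p_{12}-q)^{-1}=x_3^{-1}(t_2p_{13}-q)(p_{13}-q)^{-1}.$$
Now substitute $qp_{12}^{-1}=\mu_1\bar\mu_2QP^{-1}$ and $qp_{13}^{-1}=\mu_1QR^{-1}$.

(b) Conjugation by $y$ fixes $PQ^{-1}$ and sends $Qr(ab)$ to $Qr(ba)$. Hence $\operatorname{tr}(PQ^{-1}P(r(ab)-r(ba)))=0$. We have $Q^{-1}\equiv1+(\mu_2-\nu_2)(b-\mu_2)^{-1}$. The term $1$ contributes nothing, since $r(ba)=a^{-1}r(ab)a$. ∎

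We need the expansion of $\Phi$ at $b=1+Y$, for $a$ regular diagonal and $P$ diagonal. Put $r_i=r(a_i)$ and $\beta=1-\mu_2$, and write $r[\cdot,\cdot,\cdot]$ for the second divided difference. Then
$$\beta^3\Phi=\sum_{i<j<k}c_{ijk}(Y)F_{ijk}+O(Y^4),\qquad c_{ijk}(Y)=Y_{ij}Y_{jk}Y_{ki}-Y_{ji}Y_{kj}Y_{ik},\tag{2}$$
locally uniformly in the other data, where
$$F_{123}=\sum_{\rm cyclic}P_1P_2\bigl(r_1-r_2+\beta a_3(a_1-a_2)\,r[a_1,a_2,a_3]\bigr)$$
and similarly for the other triples.

Indeed, $\Phi$ is invariant under diagonal conjugation of $Y$ and changes sign when $Y$ is transposed. So the $c_{ijk}$ are the only possible terms of degree at most 3. To find their coefficients, take $Y=\varepsilon(E_{12}+E_{23}+E_{31})$. The matrix $r(ab)-r(ba)$ has zero diagonal. Its $(1,2)$ and $(2,1)$ entries begin with
$$\varepsilon(r_1-r_2)\quad\text{and}\quad\varepsilon^2a_3(a_2-a_1)\,r[a_1,a_2,a_3].$$
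The same entries of $(b-\mu_2)^{-1}$ begin with $-\varepsilon\beta^{-2}$ and $\varepsilon^2\beta^{-3}$. This proves (2).

For $P_i=(a_i-\mu_1)/(a_i-\nu_1)$ and $r(x)=(x-\mu_3)^{-1}$, we obtain
$$\begin{aligned}F_{123}&=\frac{\sum_{\rm cyclic}P_1P_2(a_2-a_1)(\mu_2a_3-\mu_3)}{\prod_{i\le3}(a_i-\mu_3)}\\[2pt]&=\frac{(a_2-a_1)(a_3-a_1)(a_3-a_2)(\mu_1-\nu_1)(\mu_1\mu_2-\mu_3)}{\prod_{i\le3}(a_i-\nu_1)(a_i-\mu_3)}.\end{aligned}\tag{3}$$
The second equality follows by taking the second divided difference of $(\mu_2x-\mu_3)(x-\nu_1)/(x-\mu_1)$.

Now let $\kappa\in K\setminus\{0,1\}$, and specialize to $\mu_2=1/\kappa$ and $r_i=P_i$. Then $F_{ijk}$ becomes a cubic form $F^a_{ijk}(P)$ in $P_i,P_j,P_k$. By (3), its value at $P=(a-\mu)(a-\nu)^{-1}$ is a nonzero multiple of $(\mu-\nu)^2(\mu-\kappa\nu)$. So this form is nonzero, and it vanishes on the plane curve given by $\mu=\kappa\nu$.

That curve has a parametrization of degree 3, whose three coordinates have distinct poles and so are linearly independent. It is therefore an irreducible cubic. Thus, for invertible $P$,
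$$F^a_{ijk}(P)=0\iff\text{on the indices }i,j,k,\ \ P\equiv1\ \text{ or }\ P\equiv\frac{a-\kappa\nu}{a-\nu}\ \text{ for a unique }\nu\ne0,\infty.\tag{4}$$
Suppose that $a$ is unitary and $P$ is a similitude. In the second case, uniqueness then gives $P\equiv m_\mu(a)$ on these indices, where $\mu=\kappa\nu$ and $\mu\bar\mu=\kappa$.

### 6.2. Circles are robust

Fix $s\in K$ with $0<|s|<1$. By weak approximation choose norms $\kappa_1,\kappa_2$ from $E^*$ with $|\kappa_i|<|s|^2$, such that $\kappa_1$, $\kappa_2$ and $\kappa_3=\kappa_1\kappa_2$ are non-squares in $K_{v'}$. Let $\kappa$ denote any of these three numbers. Put $C_\kappa=\{\mu\in E:\mu\bar\mu=\kappa\}$, and let $g_0\in\mathcal U$ be the matrix of an $n$-cycle.

Call a rational $a\in\mathcal K$ *admissible* if:

- its eigenvalues at $v'$ are distinct squares in $K_{v'}$;
- after conjugation by $\mathcal U$ it is diagonal, the matrix $b_0=a^{-1}g_0ag_0^{-1}$ is regular, and neither $b_0$ nor $Q_0=m_{1/\kappa}(b_0)$ lies in $Z_DZ_D$, for each of the three values of $\kappa$.

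Admissibility is open at $v,v'$ and preserved by inversion. The conditions on $b_0$ and $Q_0$ hold for generic diagonal $a$, since modulo scalars $a\mapsto b_0$ and $a\mapsto Q_0$ are submersions at $1$. So admissible elements exist.

**Proposition 6.** *For admissible $a$, the set $C(a,\kappa)=\{m_\mu(a):\mu\in C_\kappa\}\subset\bar U$ is robust.*

*Proof.* We may take $a$ diagonal. For rational $x\in\mathcal K$ and rational $h\in\mathcal U$, put $c=x^{-1}hxh^{-1}$ and define
$$\Lambda_{x,h}(u):\qquad\mathcal R_c\bigl(u,\ m_{1/\kappa}(c),\ hu^{-1}h^{-1}\bigr).$$
Replacing $x$ by $px$, where $p$ commutes with $h$, does not change $c$. So Lemma 5(a) and (1) give
$$\Lambda_{x,h}(m_\mu(px))\text{ holds in }\bar U\quad\text{if }\mu\in C_\kappa\text{ and }p\in\mathcal K\text{ is rational and commutes with }h.\tag{5}$$

**Step 1. Finitely many conditions, true on $C(a,\kappa)$, force $P\in C(a,\kappa)\cup\{1\}$.**

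Require that $P$ commute with $a$, so that $P$ is diagonal. Put $Q_g=m_{1/\kappa}(a^{-1}gag^{-1})$. By Lemma 5(b), $\Lambda_{a,g}(P)$ implies
$$Q_gP^{-1}\in Z\quad\text{or}\quad Q_g\,gPg^{-1}\in Z\quad\text{or}\quad\Phi=0.$$
This condition is Zariski closed in $(P,g)$. So finitely many formulas $\Lambda_{a,g}$ imply it for every $g\in GL_n$ at which $Q_g^{\pm1}$ are defined. Impose these formulas.

For a solution $P$, one of the three alternatives holds identically in $g$, by irreducibility. Either of the first two, evaluated at $g=1$ and $g=g_0$, gives $Q_0\in Z_DZ_D$. So $\Phi$ vanishes identically. For $g=1+\varepsilon X$ we have
$$a^{-1}gag^{-1}=1+\varepsilon(a^{-1}Xa-X)+O(\varepsilon^2),$$
and the off-diagonal entries of $a^{-1}Xa-X$ are arbitrary. By (2), all $F_{ijk}^a(P)$ vanish.

On the curve in (4), the function $\nu\mapsto P_i/P_j$ has degree 2. Its fibres are $\{\nu,\ a_ia_j/(\kappa\nu)\}$, and it equals $1$ only at $0$ and $\infty$. Hence either $P\equiv1$, or every triple of indices has a parameter $\nu\ne0,\infty$.

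In the latter case, if $n\ge4$, take any four indices, say $1,2,3,4$. Let $\nu_l$ be the parameter of the triple omitting $l$. For $k\ne l$,
$$\nu_k=\nu_l\quad\text{or}\quad(a_k\nu_k)(a_l\nu_l)=\Pi:=a_1a_2a_3a_4/\kappa.$$
As the $a_i$ are distinct, $\nu_k=\nu_l\ne\nu_j$ is impossible. If all four parameters are distinct, then $(a_1\nu_1)^2=\Pi$. This is also impossible. By uniqueness $\nu_1$ lies in the splitting field of $a$, which embeds in $K_{v'}$, and there $\Pi$ is a non-square.

So all triples have the same parameter. It is Galois invariant over $E$, and therefore $P\in C(a,\kappa)$.

**Step 2. One further condition excludes $P=1$.**

The functions
$$\theta_k(t)=\frac{(t_1-t_2)(t_2-t_k)(t_k-t_1)}{t_1t_2t_k}\qquad(3\le k\le n)$$
on the diagonal torus are linearly independent. Choose a finite set $\mathcal T$ of rational diagonal matrices such that they are independent on $\mathcal T$ and on $g_0\mathcal Tg_0^{-1}$. For rational $g\in\mathcal U$, put $b=a^{-1}gag^{-1}$ and $Q=Q_g$. Let $\Theta_g(P)$ be the formula
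$$\exists u,u'\ \Bigl(ubu'=1\ \wedge\ u\text{ commutes with }P^{-1}Q\ \wedge\bigwedge_{t\in\mathcal T}\bigl(\Lambda_{Q,t}(u)\wedge\Lambda_{Q,gtg^{-1}}(u')\bigr)\Bigr).$$

This holds on $C(a,\kappa)$. Indeed, for $P=m_\mu(a)$, Lemma 5(a) with $\mu_2=1/\kappa$, together with (1), gives
$$m_{\bar\mu}(QP^{-1})\;b\;m_\mu(QgPg^{-1})\equiv1.$$
Conjugating by $Q^{-1}$ and using (5), we see that $u=m_{\bar\mu}(P^{-1}Q)$ and $u'=m_\mu(gPg^{-1}Q)$ are witnesses.

We show that $\Theta_g(1)$ fails in $H(K)$ for some $g$. Let $X\in M_n(E_v)$ be skew-Hermitian, with $X_{ij}=0$ for $i,j\ge3$. Take a sequence of rational elements $g=hg_0$ with $h=1+\varepsilon X+o(\varepsilon)$ and $\varepsilon\to0$. Then
$$Q=Q_0(1+\varepsilon Y+o(\varepsilon)),\qquad h^{-1}Qh=Q_0(1+\varepsilon Y'+o(\varepsilon)).$$
For $i\ne j$, both $Y_{ij}$ and $Y'_{ij}$ are fixed nonzero multiples of $X_{ij}$. This is because $a$ is regular and the first divided differences of a Möbius map are nonzero. Choose $X$ generic, so that
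$$\sigma_k(Y):=Y_{12}Y_{2k}Y_{k1}+Y_{21}Y_{k2}Y_{1k}$$
and $\sigma_k(Y')$ are nonzero for all $k\ge3$.

The element $c$ in $\Lambda_{Q,t}$ is $1+\varepsilon(tYt^{-1}-Y)+o(\varepsilon)$. We have
$$c_{12k}(tYt^{-1}-Y)=\theta_k(t)\sigma_k(Y),$$
and all other $c_{ijk}$ vanish on this matrix. The same holds for $\Lambda_{Q,gtg^{-1}}$, with $Y'$ and $g_0tg_0^{-1}$ in place of $Y$ and $t$.

Suppose that $\Theta_g(1)$ holds along the sequence. The witnesses $u,u'$ then commute with $Q$. Diagonalize $Q$ by unitary matrices tending to $1$. The diagonal torus of $H(K_v)$ is compact, so we may assume that $u\to u_0$ and $u'\to u_0'$. The limits are diagonal and satisfy $u_0b_0u'_0\equiv1$.

If $u_0\notin Z$, then Lemma 5(b) applies to $\Lambda_{Q,t}(u)$ for small $\varepsilon$, with $r$ the polynomial of degree less than $n$ such that $r(Q)=u$. Dividing (2) by $\varepsilon^3$ and passing to the limit gives
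$$\sum_k\theta_k(t)\sigma_k(Y)F^{Q_0}_{12k}(u_0)=0\qquad(t\in\mathcal T).$$
Hence every $F_{12k}^{Q_0}(u_0)$ vanishes. By (4), on each triple $\{1,2,k\}$ either $u_0\equiv1$, or $u_0\equiv m_\mu(Q_0)$ with $\mu\in E_v$ and $\mu\bar\mu=\kappa$. In particular $u_0$ lies in $\mathcal K$ up to a scalar. So does $u_0'$, and thus $u_0'\notin Z$.

The same argument applies with $u_0$ and $u_0'$ exchanged. They cannot both lie in $Z$, because $b_0\notin Z_DZ_D$. So both have the form just described on $\{1,2,3\}$, while
$$u_0u_0'\equiv b_0^{-1}=m_{-\kappa}(Q_0).$$
There are three cases on this triple.

- Both are scalar. This contradicts the regularity of $b_0$.
- Exactly one is scalar. Then the other has parameter $\mu=-\kappa$, so $\kappa^2=\kappa$, which is false.
- Neither is scalar. Write $1+\delta$ for the ratio of the first two entries of $Q_0$, so that $0<|\delta|<1$. For $|\mu|<1$, the corresponding ratio for $m_\mu(Q_0)$ is $1+\delta$ up to an error of absolute value less than $|\delta|$. Up to such errors, the left side has ratio $1+2\delta$ and the right side has ratio $1+\delta$. This is a contradiction.

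So some $\Theta_g$ excludes $1$. Together with Step 1, it defines $C(a,\kappa)$ in both $\bar U$ and $H(K)$. ∎

### 6.3. Multiplication of parameters

**Lemma 7.** *Let $a\in\mathcal K$ be rational and $\mathcal U$-conjugate to a regular diagonal matrix. Let $\mathcal C\subset\{\mu\in E_v:0<|\mu|\ne1\}$ be compact. There are admissible $b$, arbitrarily close to $1$ at $v$ and $v'$, such that for all $\mu_i\in\mathcal C\cap E$,*
$$\mathcal R_b\bigl(m_{\mu_1}(a),m_{\mu_2}(b),m_{\mu_3}(ab)\bigr)\iff\mu_3=\mu_1\mu_2,$$
*both in $\bar U$ and in $H(K)$.*

*Proof.* Lemma 5(a) gives the implication from right to left. For the converse, take $a$ diagonal. By Lemma 5(b), the left side implies $\Phi=0$, where we may take $P=(a-\mu_1)(a-\nu_1)^{-1}$, $\nu_1=1/\bar\mu_1$ and $r(x)=(x-\mu_3)^{-1}$.

Regard $\Phi$ as a rational function of the independent variables $b,\mu_1,\nu_1,\mu_2,\mu_3$. By Lemma 5 and Zariski density, it vanishes on $\mu_3=\mu_1\mu_2$. So $\Psi=\Phi/(\mu_1\mu_2-\mu_3)$ is regular wherever $\Phi$ is.

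Conjugate a generic skew-Hermitian diagonal matrix by a generic element of the upper left $3\times3$ block of $\mathcal U$. This gives $Y$ with $c_{123}(Y)\ne0$ and all other $c_{ijk}(Y)=0$. Put $b=\exp(\varepsilon Y)$. By (2) and (3), $\Psi/\varepsilon^3$ converges uniformly on $\mathcal C^3$ to a nowhere vanishing function as $\varepsilon\to0$.

So for small $\varepsilon\neq 0$, the function $\Psi$ has no zero on $\mathcal C^3$. This persists when $b$ is perturbed slightly. Weak approximation gives an admissible perturbation that is also close to $1$ at $v'$. ∎

### 6.4. The field

Put $\kappa=\kappa_1$. For admissible $a$, choose $b$ as in Lemma 7 with $ab$ admissible. Then the relation $\mu_1\mu_2=\mu_3$ is robust on
$$C(a,\kappa_1)\times C(b,\kappa_2)\times C(ab,\kappa_3).$$
Consequently the relation
$$\mu/\mu'=\mu''/\mu'''\quad\text{is robust on }C(a,\kappa).\tag{6}$$
Indeed, it says that $\mu\lambda=\mu'\lambda'$ and $\mu''\lambda=\mu'''\lambda'$ for some $\lambda,\lambda'\in C_{\kappa_2}$.

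The set $C_\kappa$ consists of all $K$-points of a projective conic isomorphic to $\mathbb P^1$. The rotations $\mu\mapsto\omega\mu$ form an anisotropic torus $T\subset PGL_2$, and $T(K)$ acts simply transitively on $C_\kappa$. By (6) this action is robust. We now construct a second such torus.

Let $\sigma$ be the Möbius map $x\mapsto(x-s)(1-sx)^{-1}$. Then $m_{\sigma(\mu)}(\sigma(x))\equiv m_\mu(x)$. The circle $\sigma^{-1}(C_\kappa)$ has equation
$$(1-\kappa s^2)\mu\bar\mu-s(1-\kappa)(\mu+\bar\mu)+s^2-\kappa=0.$$
Its $K_v$-points form a compact set on which $|\mu|=|s|$. It is preserved by
$$j(\mu)=\gamma/\mu,\qquad\text{where }\gamma=\frac{s^2-\kappa}{1-\kappa s^2}\text{ and }|\gamma|=|s|^2.$$

Fix an admissible element $a'$ and put $a=\sigma^{-1}(a')$. Apply Lemma 7 with $b$ so close to $1$ that $a''=\sigma((ab)^{-1})$, which is close to $a'^{-1}$, is admissible. Taking $\mu_2=1/\gamma$ gives a robust bijection $C(a',\kappa)\to C(a'',\kappa)$:
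$$m_\mu(a)\mapsto m_{\mu/\gamma}(ab)\equiv m_{j(\mu)}((ab)^{-1})\qquad(\mu\in\sigma^{-1}(C_\kappa)).$$
On the parameter set $C_\kappa$ it is the projective map $J=\sigma j\sigma^{-1}$. Since $\gamma\ne s^2,1$, the map $J$ does not preserve the pair $\{0,\infty\}$ of geometric fixed points of $T$. Hence $T'=J^{-1}TJ\ne T$. By (6) for $a''$, every element of $T'(K)$ acts on $C(a',\kappa)$ with robust graph.

Identify $C(a',\kappa)$ with $\mathbb P^1(K)$, and put $\Delta=\langle T(K),T'(K)\rangle$. The Zariski closure of $\Delta$ is connected of dimension at least 2. It is not a Borel subgroup, because $T$ is anisotropic. So it is $PGL_2$.

Since $\Delta=T(K)\Delta_\infty$, the stabilizer $\Delta_\infty$ is dense in the affine group. It therefore contains a nontrivial translation, namely a commutator. Choose the affine coordinate so that this translation is $y\mapsto y+1$ and the fixed points of $T$ are $\pm\sqrt d$.

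The element of $T(K)$ sending $\infty$ to $x$ is $t_x(y)=(xy+d)/(x+y)$, and the ternary relation $y'=t_x(y)$ is robust by (6). The map
$$t_{x\pm1}^{-1}\circ(y\mapsto y\pm1)\circ t_x$$
fixes $\infty$. Expanding at $\infty$ shows that its slope is
$$f_\pm(x)=\frac{(x\pm1)^2-d}{x^2-d}=1+\eta(x)\pm2\xi(x).$$

Conjugating $y\mapsto y+1$ by products of these maps gives translation by any monomial in the $f_\pm(x_i)$. Composing these translations and their inverses gives translation by any integer polynomial in the $f_\pm(x_i)$. That polynomial vanishes exactly when the translation fixes $0$, which is a robust condition on the $x_i$.

Since $2\eta=f_++f_--2$ and $4\xi=f_+-f_-$, Lemma 1 applies. This proves the outer case.

**End of the proof of Theorem A.** Sections 5 and 6, with Proposition 3 and Lemma 2, e-interpret $K$ in every large subgroup. Conversely, $G(K)$ is e-interpretable in $K$ through matrix entries. Write elements of $K$ in a fixed $\mathbb Q$-basis. Each is then specified by a ring system of polynomial size, using finitely many fixed constants. So both interpretations give Karp reductions. ∎

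## 7. Proof of Theorem B

Dividing by the centre, we may assume that $\Gamma\subset PGL_2(R)$. Write $x(r)$ and $y(r)$ for the upper and lower elementary matrices, and put $h(t)=\operatorname{diag}(t,1)$.

The centralizer of $x(1)$ is $x(R)$, and a fixed element conjugates $x(-r)$ to $y(r)$. For a unit $u$ of infinite order, the centralizer of $h(u^2)$ is $h(V)$ for some group $V$ with $R^{*2}\subset V\subset R^*$. So the additive group of $R$, the group $V$, and the action of $V$ on $R$ are e-interpretable. It remains to define multiplication on $R$.

Fix an odd prime $p$ that is not a unit of $R$. Fix $t_0\in V$ of infinite order with $t_0\equiv1\pmod p$, and a prime $\ell\ne p$ with $t_0\notin V^\ell$. A variant of the standard Diophantine definition of nonvanishing gives, for $t\in V$,
$$t^2\ne1\iff\exists r,z\in R\ \ \exists t'\in t_0V^\ell:\quad(t^2-1)r=(t'-1)(1+pz).$$
Indeed, the right side of the equation is never zero. Conversely, take $t'=t_0^{p^k}$ with $k$ large and $p^k\equiv1\pmod\ell$. This accounts for the prime factors of $t^2-1$ above $p$. The Chinese remainder theorem provides $z$ for the others.

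For $t^2\ne1$, multiplying matrices shows that
$$ab=t-1\iff x(a)y(b)=y(b/t)\,h(t)^2\,x(a/t).$$

Now let $a=1+pr$, so that $a\ne0,-1$. Then $c=a(a+1)$ if and only if there are $b,b'\in R$ and $t\in V$ with $t^2\ne1$ such that
$$ab=(a+1)b'=c(b-b')=t-1.$$
These equations force $c=a(a+1)$, by Hua's identity $a^{-1}-(a+1)^{-1}=(a(a+1))^{-1}$. Witnesses exist because $R/a(a+1)R$ is finite, so a positive power of $t_0$ is $1$ modulo $a(a+1)$.

Since $a(a+1)=2+3pr+p^2r^2$, squaring is definable, and hence so is multiplication. The Karp equivalences follow as for Theorem A. ∎
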